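\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restated}{Theorem~\ref{the:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BWMC}{\textup{\textsc{BWMC}}\xspace}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}

\title{Weighted Model Counting with Twin-Width\\ via Formal Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian, Pokr\'yvka, Schidler, Simonov and Szeider (SAT 2022) studied the
problem of computing the total weight of those models of a CNF formula that set
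at most $k$ variables to true. They proved that it is fixed-parameter tractable
in $k+d$, given a contraction sequence of width $d$ for the signed incidence
graph. Their proof is a dynamic program with an extensive case analysis.

We give a short, self-contained proof that replaces the dynamic program by one
identity for the logarithm of a generating polynomial. The algorithm is correct
for every order of merging the clauses, and the width is used only to count
monomials. On incidence graphs with $n$ vertices, the running time drops from
$d^{\bigoh(kd^2)}n^4$ to $2^{\bigoh(dk)}n^3$.
\end{abstract}

\section{Introduction}

Many tasks in probabilistic reasoning amount to adding up the weights of the
models of a propositional formula. In \emph{Bounded-ones Weighted Model
Counting} (\BWMC), the sum is restricted to the models in which at most $k$
variables are true. Since counting models is \#P-hard~\cite{Valiant}, much work
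has gone into finding structure in the incidence graph of a formula that makes
counting tractable. Fixed-parameter algorithms are known, for instance, for
treewidth~\cite{SamerSzeider} and signed clique-width~\cite{FMR}.

The \emph{twin-width} of Bonnet, Kim, Thomass\'e and Watrigant~\cite{TWW1} is
bounded on a much wider range of graphs, including all planar graphs. Ganian,
Pokr\'yvka, Schidler, Simonov and Szeider~\cite{GPSSS} carried it over to signed
incidence graphs. Their main theorem states that \BWMC is fixed-parameter
tractable in $k$ plus the width of a given signed contraction sequence. They
also showed that, under standard assumptions, both the signs and the parameter
$k$ are needed.

Their proof is the only one we know of. It follows the scheme of dynamic
programming over small red-connected sets that Bonnet et al.~\cite{TWW3} used
for \textsc{Dominating Set}. Most of the effort goes into decomposing a table
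entry when a contraction is undone, and into verifying that the pieces fit
together. Balab\'an, Mock and Rossmanith~\cite{BMR} later treated
\textsc{Partial Dominating Set} with decompositions of the same kind.

\head{Contributions.}
We prove the theorem of Ganian et al.\ without such tables or decompositions,
and with a better running time.

\begin{theorem}\label{the:main}
Given a contraction sequence of width at most $d\ge 1$ for the $n$-vertex signed
incidence graph of the formula, \BWMC can be solved in time
$2^{\bigoh(dk)}n^3$. In particular, it is fixed-parameter tractable in $k+d$.
\end{theorem}

The idea is as follows. A set of clauses is satisfied exactly when the smallest
number of true literals in any of them is positive. We record this minimum, for
each class of a partition of the clauses, in the exponents of a generating
polynomial. The polynomial may have $n^{\Omega(k)}$ terms, so we store its
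logarithm. When two classes merge, the terms of the logarithm that treat them
alike only need to be renamed. The remaining terms are few, because the red
degree is bounded, and we handle them by brute force.
Table~\ref{tab:compare} compares the two proofs.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}\toprule
 & \textbf{Ganian et al.~\cite{GPSSS}} & \textbf{This paper}\\\midrule
\textbf{Input sequence} & first made bipartite & used as given\\
\textbf{Stored data} & five-part profiles, six realizability conditions
  & one polynomial\\
\textbf{Update} & six consistency conditions, two cases
  & one identity (Lemma~\ref{lem:merge})\\
\textbf{Running time} & $d^{\bigoh(kd^2)}n^4$ & $2^{\bigoh(dk)}n^3$\\
\bottomrule
\end{tabular}
\caption{The original proof and the present one.}\label{tab:compare}
\end{table}

Three ingredients are borrowed. Reading a clause as a linear inequality is
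standard~\cite{CCT}. That the logarithm of a generating function involves only
connected objects is the principle of the cluster expansion
(see~\cite{ScottSokal}); Patel and Regts~\cite{PatelRegts}, building on
Csikv\'ari and Frenkel~\cite{CF}, used it to compute low-order coefficients of
graph polynomials on graphs of bounded degree. Finally, as
in~\cite{TWW3,GPSSS}, the time bound rests on the usual count of small connected
sets in the red graph. What is new, to our knowledge, is the rule for merging
constraints inside the logarithm, together with its analysis. The proof invokes
no result from these papers.

\section{Preliminaries}\label{sec:prelims}

\head{Formulas and Weighted Model Counting.}
A \emph{formula} $F$ is a finite set of clauses, and a \emph{clause} is a finite
set of literals that contains no variable $x$ together with its negation
$\ol{x}$. We write $\var(F)$ for the set of variables. An assignment
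$\tau\colon\var(F)\to\{0,1\}$ is a \emph{model} if it makes some literal of
every clause true. Given a real weight $w(\ell)$ for each literal $\ell$, we let
$w(\tau)$ be the product of the weights of the literals that $\tau$ makes true.
Weights may be zero or negative.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Bounded-ones Weighted Model Counting} (\BWMC)\\[3pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
Input: & A formula $F$, literal weights $w$, and a bound $k\ge 0$.\\
Task: & Sum $w(\tau)$ over all models $\tau$ of $F$ with $|\tau^{-1}(1)|\le k$.
\end{tabular}
\end{minipage}}
\end{center}

We assume $F\neq\emptyset$ and $k\ge 1$, as the problem is trivial otherwise.
For a variable $x$ and a clause $c$, put $s(x,c)=1$ if $x\in c$, $s(x,c)=-1$ if
$\ol{x}\in c$, and $s(x,c)=0$ otherwise. The \emph{signed incidence graph} has
the $n$ vertices $\var(F)\cup F$, and an edge $xc$ of sign $s(x,c)$ whenever
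$s(x,c)\ne0$.

\head{Signed Twin-Width.}
We use the description by vertex partitions from~\cite{GPSSS}. A
\emph{contraction sequence} starts from the partition of the vertices into
singletons and repeatedly unites two parts, called \emph{bags}, until one bag
remains. Two distinct bags of a partition are joined by a \emph{red edge} unless
the pairs between them are all positive edges, all negative edges, or all
non-edges. The \emph{width} of the sequence is the largest red degree that
occurs in it, and the \emph{signed twin-width} of the graph is the least width
of a sequence.

The \emph{classes} at a given moment are the non-empty sets $U\cap F$, where $U$
is a bag. They form a partition of $F$, which runs from the singletons to
$\{F\}$. Each contraction either leaves it unchanged or merges two classes. The
same is true of the bipartite sequences of~\cite{GPSSS}, which stop at the two
bags $\var(F)$ and $F$, and our proof applies to them as well.

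\head{Truncated Polynomials.}
Our polynomials have real coefficients, an indeterminate $z$, and further
indeterminates $y_D$ that may carry negative exponents. \emph{We always compute
modulo $z^{k+1}$}, so all monomials have $z$-degree at most $k$. For $P$
divisible by $z$, let
\[
\exp P=\sum_{i=0}^{k}\frac{P^i}{i!}
\qquad\text{and}\qquad
\log(1+P)=\sum_{i=1}^{k}(-1)^{i+1}\frac{P^i}{i}.
\]
As for formal power series, $\exp$ and $\log$ are mutually inverse, and
$\exp(P+Q)=\exp P\cdot\exp Q$.

\head{Parameterized Complexity.}
A problem is \emph{fixed-parameter tractable} in a parameter $p$ if it can be
solved in time $f(p)$ times a polynomial in the input size, for some computable
$f$. Since the weights are reals, we count an arithmetic operation as one step.
Bit lengths for rational weights are addressed at the end of
Section~\ref{sec:alg}.

\section{The Generating Polynomial of a Clause Partition}\label{sec:poly}

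In this section we define the generating polynomial and determine how its
logarithm changes when two classes merge. Twin-width plays no role yet.

Let $Z$ be the set of variables $x$ with $w(\ol{x})=0$, and let
$X=\var(F)\setminus Z$. For $S\subseteq X$, let $\tau_S$ be the assignment whose
true variables are those of $Z\cup S$. Every assignment of non-zero weight has
this form, and
\[
w(\tau_S)=w(\tau_\emptyset)\prod_{x\in S}r_x,
\qquad\text{where } r_x=w(x)/w(\ol{x}).
\]

\begin{definition}\label{def:phi}
For a non-empty set $D\subseteq F$, let $t_D(S)$ be the minimum, over $c\in D$,
of the number of literals of $c$ that are true under $\tau_S$. For a partition
$\PP$ of $F$, let
\[
\Phi_\PP=\sum_{S\subseteq X}\ \prod_{x\in S}(r_xz)\
\prod_{D\in\PP}y_D^{\,t_D(S)-t_D(\emptyset)} .
\]
\end{definition}

Note that $\Phi_\PP-1$ is divisible by $z$, so $\log\Phi_\PP$ is defined.
Switching $x$ from false to true changes the number of true literals of $c$ by
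$s(x,c)$. Hence, for the partition $\PP_0$ into singletons, $\Phi_{\PP_0}$ is a
product with one factor for each $x\in X$, and
\begin{equation}\label{eq:start}
\log\Phi_{\PP_0}=\sum_{x\in X}
\log\Bigl(1+r_xz\prod_{c\in F}y_{\{c\}}^{\,s(x,c)}\Bigr).
\end{equation}
At the other end, $\tau_S$ is a model if and only if $t_F(S)\ge1$. Writing
$[m]P$ for the coefficient of a monomial $m$ in $P$, the answer to \BWMC is
therefore
\begin{equation}\label{eq:end}
w(\tau_\emptyset)\sum_{j\le k-|Z|}\ \sum_{e\ge 1-t_F(\emptyset)}
[z^jy_F^e]\,\Phi_{\{F\}} .
\end{equation}

Now let $\PP'$ arise from $\PP$ by merging two classes $A$ and $B$ into $C$,
named so that $\delta=t_B(\emptyset)-t_A(\emptyset)\ge0$. Let $\theta$ be the
linear map that performs in each monomial the replacement
\[
y_A^{a}\,y_B^{b}\ \longmapsto\ y_C^{\min(a,\,b+\delta)}
\]
and keeps all other exponents. Call the monomial \emph{balanced} if $a=b$.

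\begin{lemma}\label{lem:merge}
Write $\log\Phi_\PP=L_=+L_{\neq}$, where $L_=$ consists of the balanced terms
and $L_{\neq}$ of the others. Then
\begin{equation}\label{eq:merge}
\log\Phi_{\PP'}=\theta(L_=)+\log\theta(\exp L_{\neq}).
\end{equation}
\end{lemma}

\begin{proof}
We have $t_C(S)=\min(t_A(S),t_B(S))$ and $t_C(\emptyset)=t_A(\emptyset)$. Thus
$\theta$ maps the term of $S$ in $\Phi_\PP$ to the term of $S$ in $\Phi_{\PP'}$.
Next, $\theta(y_A^hy_B^h)=y_C^h$ and
$\min(h+a,h+b+\delta)=h+\min(a,b+\delta)$. It follows that
$\theta(PQ)=\theta(P)\theta(Q)$ whenever all monomials of $P$ are balanced. This
applies to the powers of $L_=$ and to $\exp L_=$, so
\[
\Phi_{\PP'}=\theta(\exp L_=\cdot\exp L_{\neq})
=\exp\theta(L_=)\cdot\theta(\exp L_{\neq}).
\]
Both factors are $1$ modulo $z$, and taking logarithms gives~\eqref{eq:merge}.
\end{proof}

\section{Fixed-Parameter Algorithm for BWMC via Logarithms}\label{sec:alg}

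The three formulas of the previous section already constitute an algorithm. We
now show that its polynomials stay small along a contraction sequence of small
width.

\begin{restated}
Given a contraction sequence of width at most $d\ge 1$ for the $n$-vertex signed
incidence graph of the formula, \BWMC can be solved in time
$2^{\bigoh(dk)}n^3$. In particular, it is fixed-parameter tractable in $k+d$.
\end{restated}

\begin{proof}
The algorithm stores the non-zero terms of a single polynomial $L$.
\begin{enumerate}
\item Initialize $L$ by~\eqref{eq:start}.
\item Whenever the sequence merges two classes, set
  $L:=\theta(L_=)+\log\theta(\exp L_{\neq})$.
\item Compute $\Phi_{\{F\}}=\exp L$ and output~\eqref{eq:end}.
\end{enumerate}
By Lemma~\ref{lem:merge}, we always have $L=\log\Phi_\PP$ for the current
partition $\PP$ into classes, so the output is correct. It remains to count
monomials.

\head{Witnesses.}
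For a variable $x$ and a class $D$, let $I(x,D)\subseteq\{-1,0,1\}$ be the
smallest interval of integers that contains $s(x,c)$ for all $c\in D$. We say
that $x$ \emph{splits} $D$ if $|I(x,D)|>1$. A non-empty list $x_1,\dots,x_j$ of
variables, with repetitions allowed, is a \emph{witness} for the monomial
$z^j\prod_{D\in\PP}y_D^{e_D}$ if
\[
e_D\in I(x_1,D)+\dots+I(x_j,D)\qquad\text{for all }D\in\PP.
\]
Concatenating witnesses for several monomials gives a witness for their product.

Join two positions of a list if their variables are equal or split a common
class, and call the list \emph{connected} if the resulting graph is connected. A
monomial is \emph{anchored} at a class $C$ if it has a connected witness in
which some variable splits $C$.

\begin{claim}\label{claim:inv}
Throughout the algorithm, every monomial of $L$ has a connected witness.
Moreover, in the step that creates the class $C$, the following are anchored at
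$C$:
\begin{enumerate}
\item[(a)] $\theta(m)$, for every monomial $m$ of a positive power of
  $L_{\neq}$;
\item[(b)] every monomial of a positive power of $Q=\theta(\exp L_{\neq})-1$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}
Each monomial in~\eqref{eq:start} has a witness of the form $x,\dots,x$, which
is connected. Suppose that the first assertion holds before $A$ and $B$ merge
into $C$. The interval $I(x,C)$ contains $I(x,A)$ and $I(x,B)$, so connected
lists stay connected.

Let $x_1,\dots,x_j$ be a witness for any monomial $m$ before the merge, and let
$a$ and $b$ be the exponents of $y_A$ and $y_B$ in $m$. The integer interval
$J=I(x_1,C)+\dots+I(x_j,C)$ contains $a$ and $b$. It therefore contains
$\min(a,b+\delta)$, which lies between $\min(a,b)$ and $a$. So \emph{a witness
for $m$ is also a witness for $\theta(m)$}. Furthermore, if $m$ is unbalanced,
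then $|J|>1$, so some variable of the witness splits $C$.

Consequently, every monomial of $L_{\neq}$ has a connected witness in which some
variable splits $C$. After the merge, any concatenation of such lists is again
such a list, because the positions that split $C$ are pairwise joined. This
proves~(a). It also shows that products of monomials anchored at $C$ are
anchored at $C$, so (b) follows from~(a). Hence every monomial of the new
polynomial $\theta(L_=)+\log(1+Q)$ has a connected witness.
\end{proof}

The next claim is the only place where the width is used.

\begin{claim}\label{claim:count}
At any moment, at most $N=\bigl((d+1)^2(3^{d+1}+1)\bigr)^{2k}$ monomials are
anchored at a given class $C$.
\end{claim}

\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}
Let $U$ be a bag. At most $d+1$ classes lie in $U$ or in a red neighbor of $U$.
For every other class $D$, the interval $I(x,D)$ consists of a single number,
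the same for all variables $x\in U$. This has two consequences. First, at most
$3^{d+1}$ monomials have a one-element witness in $U$. Second, two variables
that split a common class lie in bags at red distance at most two.

Let $m$ be anchored at $C$ through the witness $x_1,\dots,x_j$, where $j\le k$.
By the definition of a witness, $m=m_1\cdots m_j$, where $m_p$ has the
one-element witness $x_p$. Walk around a spanning tree of the graph on the
positions, starting at a position whose variable splits $C$. This makes $2j-1$
visits and reaches every position; repeat the last visit until there are $2k$.
At each visit to a position $p$, write down the bag of $x_p$ and a factor,
namely $m_p$ on the first visit to $p$ and $1$ on later visits.

This transcript determines $m$, which is the product of its factors. Each bag is
within red distance two of the preceding one, and the first is within that
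distance of the bag containing $C$. So each of the $2k$ entries leaves at most
$(d+1)^2$ choices for the bag and at most $3^{d+1}+1$ for the factor.
\end{proof}

\head{Running time.}
Every non-constant monomial that occurs has a witness, so all exponents lie in
$[-k,k]$. We store polynomials as tries of exponent vectors, at a cost of
$\bigoh(kn)$ per operation on a term.

A monomial $m$ is determined by $\theta(m)$ and its exponents of $y_A$ and
$y_B$. By the two claims, every power of $L_{\neq}$ thus has at most
$(2k+1)^2N$ terms, and every power of $Q$ has at most $N$ terms. As
$N=2^{\bigoh(dk)}$, we can evaluate $\log\theta(\exp L_{\neq})$ directly from
the definitions in time $2^{\bigoh(dk)}n$. The result has at most $N$ terms, all
of them being anchored at $C$. Initially $L$ has at most $kn$ terms, so it never
has more than $(k+N)n$. Hence Step~1, and each of the fewer than $n$ executions
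of Step~2, takes time $2^{\bigoh(dk)}n^2$. Step~3 involves only the
$\bigoh(k^2)$ monomials $z^jy_F^e$ with $|e|\le j\le k$. The total is
$2^{\bigoh(dk)}n^3$.
\end{proof}

We remark that for rational weights all numbers have polynomial bit length. We
may assume $k\le n$. For every $\PP$, the product of the denominators of the
$r_x$ is a common denominator of the coefficients of $\Phi_\PP$, and their
absolute values sum to at most $\prod_{x\in X}(1+|r_x|)$. Applying $\log$,
$\exp$ or $\theta$, or deleting terms, increases the bit lengths of these two
bounds at most polynomially. The increases do not accumulate over the sequence,
since each step starts from $\log\Phi_\PP$ for some $\PP$ and applies a constant
number of these operations.

\section{Concluding Remarks}

We have derived the fixed-parameter tractability of \BWMC from one identity and
a count of walks in the red graph. The same proof handles cardinality
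constraints. If at least $b_c$ literals of each clause $c$ must be true,
subtract $b_c-1$ from the number of true literals of $c$ in
Definition~\ref{def:phi}; nothing else changes.

The algorithm never inspects a red edge or a contraction of variables. It needs
only an order in which to merge the clauses, and the time bound holds as soon as
some sequence of width at most $d$ induces this order. A natural question is
whether a good order can be found directly, using the number of terms of
$L_{\neq}$ as a guide. This would remove the need for a contraction sequence in
the input.

\begin{thebibliography}{99}

\bibitem{BMR}
J.~Balab\'an, D.~Mock, and P.~Rossmanith.
Solving partial dominating set and related problems using twin-width.
In \emph{MFCS 2025}, volume 345 of \emph{LIPIcs}, article 13, 2025.
arXiv:2504.18218.

\bibitem{TWW3}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
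Twin-width III: Max Independent Set, Min Dominating Set, and Coloring.
In \emph{ICALP 2021}. arXiv:2007.14161.

\bibitem{TWW1}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: Tractable FO model checking.
\emph{J. ACM}, 69(1), 2022.

\bibitem{CCT}
W.~Cook, C.~R. Coullard, and Gy.~Tur\'an.
On the complexity of cutting-plane proofs.
\emph{Discrete Appl. Math.}, 18(1):25--38, 1987.

\bibitem{CF}
P.~Csikv\'ari and P.~E. Frenkel.
Benjamini--Schramm continuity of root moments of graph polynomials.
\emph{European J. Combin.}, 52:302--320, 2016.

\bibitem{FMR}
E.~Fischer, J.~A. Makowsky, and E.~V. Ravve.
Counting truth assignments of formulas of bounded tree-width or clique-width.
\emph{Discrete Appl. Math.}, 156(4):511--529, 2008.

\bibitem{GPSSS}
R.~Ganian, F.~Pokr\'yvka, A.~Schidler, K.~Simonov, and S.~Szeider.
Weighted model counting with twin-width.
In \emph{SAT 2022}, volume 236 of \emph{LIPIcs}, pages 15:1--15:17, 2022.
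arXiv:2206.01706.

\bibitem{PatelRegts}
V.~Patel and G.~Regts.
Deterministic polynomial-time approximation algorithms for partition functions
and graph polynomials.
\emph{SIAM J. Comput.}, 46(6):1893--1919, 2017. arXiv:1607.01167.

\bibitem{SamerSzeider}
M.~Samer and S.~Szeider.
Algorithms for propositional model counting.
\emph{J. Discrete Algorithms}, 8(1):50--64, 2010.

\bibitem{ScottSokal}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz
local lemma.
\emph{J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem{Valiant}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.}, 8(3):410--421, 1979.

\end{thebibliography}
\end{document}
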